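\documentclass[leqno, letterpaper, 11pt]{article}

\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Span}{\text{\tt Span}}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\probsub}[2]{\mathbb{P}_{#1}\left(#2\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}\Large
{\bf Bootstrap percolation on products of\\ a lattice torus and a Hamming square}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In bootstrap percolation with threshold $\theta$, a site opens once $\theta$ of its neighbors are open. We study the initial density at which this process is likely to open all of $\bZ_m^d\times K_n^2$, the product of $d$ cycles and two complete graphs, when $m$ grows as a power of $n$. Gravner and Sivakoff found its asymptotics for $d=1$. We find them, including the constant, for all $d\ge2$ and $\theta\ge2$, apart from one borderline power when $\theta$ is odd. For even $\theta$ the transition is sharp and involves a negative power of $\log m$. For odd $\theta$ it is gradual if $m$ is small. If $m$ is large it is sharp, and involves a positive power of $\log m$ when $d=2$ but a negative power of $\log\log m$ when $d\ge3$.
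\end{abstract}

\section{Introduction}

Fix a finite graph with vertex set $V$ and an integer {\it threshold\/} $\theta$. {\it Bootstrap percolation\/} starts from a set $\omega_0\subset V$ of {\it open\/} sites and repeatedly opens every site that has at least $\theta$ open neighbors, until it stops at a set $\omega_\infty$. We put each site in $\omega_0$ independently with probability $p$, and write $\Span$ for the event $\{\omega_\infty=V\}$. The {\it critical probability\/} $p_c$ is defined by $\probsub{p_c}{\Span}=1/2$. The model goes back to Chalupa, Leath and Reich \cite{CLR}.

Along a sequence of graphs, the transition is called {\it sharp\/} if $\probsub{ap_c}{\Span}$ tends to $0$ for $a<1$ and to $1$ for $a>1$. It is called {\it gradual\/} if the limit is a continuous function of $a$ that increases from $0$ to $1$. On $d$-dimensional lattice cubes of side $m$, with $2\le\theta\le d$, the order of $p_c$ was found in \cite{AL,CC,CM} and sharpness was proved in \cite{Hol1,BBM,BBDM}. The final result is
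$p_c\sim(\lambda(d,\theta)/\log_{(\theta-1)}m)^{d-\theta+1}$,
where $\log_{(k)}$ is the $k$-fold logarithm and $\lambda(d,\theta)$ is an explicit integral, recalled in Section~\ref{sec-prelim}. On the Hamming square $K_n^2$, the Cartesian product of two complete graphs, the transition is gradual \cite{GHPS}.

Gravner and Sivakoff \cite{GS1} combined the two geometries. Under the assumption
\begin{equation}\label{m-scaling}
\log m\sim\gamma\log n,\qquad \gamma\in(0,\infty),
\end{equation}
which we also make throughout, they determined $p_c$ on $\bZ_m\times K_n^2$. Write
$$\ell=\lfloor\theta/2\rfloor .$$
Their main theorem gives a gradual transition if $\theta$ is odd and $\gamma<1/\ell$. If $\theta$ is even or $\gamma>1/\ell$, it gives a sharp transition at an explicit multiple of $(\log n)^{1/\ell}n^{-1-1/\ell}$. They left $\bZ_m^d\times K_n^2$ with $d\ge2$ for later work. Their sequel \cite{GS2}, the closest result we know of, concerns a different quantity, the final density on the infinite graph $\bZ^2\times K_n^2$. It describes the extension to $d\ge 3$ as open.

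In this paper we extend the main theorem of \cite{GS1} to every dimension. For $k\ge1$, let
\begin{equation}\label{Lambda}
\Lambda_k=\int_0^\infty-\log\bigl(1-e^{-z^k}\bigr)\,dz=\Gamma(1+1/k)\,\zeta(1+1/k).
\end{equation}
The second equality follows by expanding the logarithm. In particular, $\Lambda_1=\pi^2/6$.

\begin{theorem}\label{main-thm}
Consider bootstrap percolation on $\bZ_m^d\times K_n^2$, with $d\ge2$ and $\theta\ge2$.
\begin{itemize}
\item If $\theta=2\ell$, the transition is sharp and
\begin{equation}\label{main-even}
p_c\sim\begin{cases}
\displaystyle\Bigl(\frac{\ell!}2\Bigr)^{1/\ell}\Bigl(\frac{\Lambda_{d-1}}{\log m}\Bigr)^{(d-1)/\ell}\cdot\frac1{n^{1+1/\ell}}&\theta\ge4,\\[3mm]
\displaystyle\Bigl(\frac{\lambda(d,2)}{\log m}\Bigr)^{d-1}\cdot\frac1{n^2}&\theta=2.
\end{cases}
\end{equation}
\item If $\theta=2\ell+1$, $d\gamma>1/\ell$ and $d\ge3$, the transition is sharp and
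\begin{equation}\label{main-odd}
p_c\sim\begin{cases}
\displaystyle\Bigl(\frac{\ell!}2\Bigr)^{1/\ell}\Bigl(\frac{\Lambda_{d-2}}{\log\log m}\Bigr)^{(d-2)/\ell}\cdot\frac1{n^{1+1/\ell}}&\theta\ge5,\\[3mm]
\displaystyle\Bigl(\frac{\lambda(d,3)}{\log\log m}\Bigr)^{d-2}\cdot\frac1{n^2}&\theta=3.
\end{cases}
\end{equation}
\item If $\theta=2\ell+1$, $d\gamma>1/\ell$ and $d=2$, the transition is sharp and
\begin{equation}\label{main-two}
p_c\sim\begin{cases}
\displaystyle\Bigl(\frac{\ell!}4\log m\Bigr)^{1/\ell}\cdot\frac1{n^{1+1/\ell}}&\theta\ge5,\\[3mm]
\displaystyle\frac{\log m}{2n^2}&\theta=3.
\end{cases}
\end{equation}
\item If $\theta=2\ell+1$ and $d\gamma<1/\ell$, the transition is gradual and
\begin{equation}\label{main-grad}
p_c\sim\Bigl(\frac{(\ell+1)!\log2}{2}\Bigr)^{1/(\ell+1)}\cdot\frac1{n^{1+1/(\ell+1)}m^{d/(\ell+1)}}.
\end{equation}
\end{itemize}
\end{theorem}

For example, $p_c\sim\pi n^{-3/2}/\sqrt{6\log m}$ when $d=2$ and $\theta=4$, and $p_c\sim\pi n^{-3/2}/\sqrt{6\log\log m}$ when $d=3$, $\theta=5$ and $\gamma>1/6$. When $d=1$, the sharp transitions mark the disappearance of the last obstacle to growth. The same is true of (\ref{main-two}). In (\ref{main-even}) and (\ref{main-odd}), however, the transition marks the appearance of a critical droplet, and $n^{1+1/\ell}p_c$ tends to $0$ instead of $\infty$. The number of iterated logarithms depends only on the parity of $\theta$.

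As in \cite{GS1}, the main theorem omits odd $\theta$ with $d\gamma=1/\ell$, where (\ref{m-scaling}) is too coarse to decide the answer. We do not treat this borderline in general, but we show that the mixed transition of \cite[Theorem 1.4]{GS1} also occurs in two dimensions.

\begin{theorem}\label{mixed-thm}
Let $d=2$ and $\theta=2\ell+1\ge3$. Suppose that $m^2\sim n^{1/\ell}/(\log n)^{1+1/\ell}$ and $p\sim a(\log n)^{1/\ell}/n^{1+1/\ell}$. Put $b_1=1/4$, and $b_\ell=1/(8\ell)$ for $\ell\ge2$. Then
$$
\probsub p\Span\to\begin{cases}0&a^\ell/\ell!<b_\ell,\\ 1-\exp(-2a^{\ell+1}/(\ell+1)!)&a^\ell/\ell!>b_\ell.\end{cases}
$$
\end{theorem}

Following \cite{GS1,GS2}, we compare the process with a bootstrap percolation on $\bZ_m^d$ that has random thresholds. Our growth constructions adapt those of \cite{Sch,Hol1,BBM}. The main work lies in the lower bounds for $\theta\ge4$, where the comparison process is not covered by \cite{BBDM}. It is closer to the Frob\"ose model (see \cite{GH}). We use the rectangle-merging and coarse-graining strategy of \cite{AL,Hol1}, but replace Holroyd's hierarchies with a count of hyperplanes. For odd $\theta$ we slice the lattice as in \cite{CC,Hol2}. Our slabs have growing thickness and are projected onto one face, which preserves the constant.

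Sections~\ref{sec-prelim} and~\ref{sec-single} contain auxiliary estimates. Sections~\ref{sec-suff} and~\ref{sec-nec} treat the droplet regimes, and Section~\ref{sec-grad} the gradual one. The remaining cases and the proofs of both theorems are in Section~\ref{sec-exc}.

\section{Preliminary results}\label{sec-prelim}

The letters $c$ and $C$ denote positive constants that do not depend on $n$. Lattice distances are $\ell^1$-distances, and side lengths of boxes count points. We use standard binomial tail bounds and three inequalities for product measures. By Harris's inequality, increasing events are positively correlated, as are decreasing ones. By the BK inequality \cite{BK}, the probability that increasing events occur disjointly is at most the product of their probabilities. By Janson's inequality \cite[Chapter 2]{JLR}, if $X$ counts the fully open members of a family of sets, then $\prob{X=0}\le\exp(-\mathbb EX+\Delta)$. Here $\Delta$ is the expected number of pairs of distinct, intersecting, fully open members.

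\subsection{Sequences without gaps}

For $u\in(0,1)$, let $\beta_0(u)=u$. For $k=1,2$, let $\beta_k(u)$ be the positive root of
\begin{equation}\label{beta}
\beta^2=w\beta+(1-w)u,\qquad w=1-(1-u)^k.
\end{equation}
Then $u\le\beta_k(u)\le1$ and $\beta_k$ is increasing. Put $g_k(z)=-\log\beta_k(1-e^{-z})$, a decreasing function. For $\theta=2,3$, the constant of \cite{BBM,BBDM} is
$$
\lambda(d,\theta)=\int_0^\infty g_{\theta-1}(z^{d-\theta+1})\,dz ,
$$
while $\Lambda_k=\int_0^\infty g_0(z^k)\,dz$. Estimates like the next one appear in \cite{Hol1,BBM}.

\begin{lemma}\label{gaps}
Let $U_i,U_i'$, $1\le i\le N+1$, be independent events with $\prob{U_i}=\prob{U_i'}=u_i\in(0,1)$, where $u_i$ is nondecreasing. Let $A_i$ be $U_i$, $U_i\cup U_{i+1}$ or $U_i\cup U_{i+1}\cup U_i'$, according as $k=0$, $1$ or $2$. Then
$$\prob{A_1\cap\dots\cap A_N}\ge\prod_{i=1}^{N+1}\beta_k(u_i).$$
\end{lemma}

\begin{proof}
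Only $k=1,2$ need proof. Write $w_i$ and $\beta^{(i)}$ for the values of $w$ and $\beta_k$ at $u_i$. Let $P_i=\prob{A_i\cap\dots\cap A_N}$, with $P_{N+1}=P_{N+2}=1$. For $i\le N$,
$$P_i=w_iP_{i+1}+(1-w_i)u_{i+1}P_{i+2}.$$
The ratio $t=\beta_k(u)/u$ solves $t^2=(w/u)t+(1-w)/u$, and both coefficients are nonincreasing in $u$. Hence $u/\beta_k(u)$ is nondecreasing, and
$$w_i+(1-w_i)u_{i+1}/\beta^{(i+1)}\ge w_i+(1-w_i)u_i/\beta^{(i)}=\beta^{(i)}.$$
Downward induction now gives $P_i\ge\prod_{j=i}^{N+1}\beta^{(j)}$.
\end{proof}

\subsection{A variational inequality}

The following lemma says that a box grows most cheaply as a cube. Principles of this kind are central to \cite{Hol1,BBM,BBDM}. The version we need has a short proof.

\begin{lemma}\label{variational}
Let $D\ge2$, $\eta>0$ and $g(u)=g_0(u+\eta)$. Consider a polygonal path in $[0,\infty)^D$ that starts at $0$, is nondecreasing in each coordinate, and ends at a point with coordinate sum at least $Dz_0$. Along this path,
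$$
\int\sum_{j=1}^Dg\Bigl(\prod_{i\ne j}b_i\Bigr)\,db_j\ge D\int_0^{z_0}g(z^{D-1})\,dz .
$$
\end{lemma}

\begin{proof}
We have $g(u)=\int_0^\infty(t-u)_+\,g''(t)\,dt$ and $g''>0$. Both sides are linear in $g$, so it is enough to prove the inequality for $g(u)=(t-u)_+$. Let $z_1=\min(z_0,t^{1/(D-1)})$, and stop the path at the point $y$ with coordinate sum $Dz_1$. Discard the rest of the path, and bound $(t-u)_+$ below by $t-u$. The integrand becomes the differential of $t\sum_jb_j-\prod_jb_j$. By the inequality of arithmetic and geometric means, the left side is therefore at least
$$
t\sum_jy_j-\prod_jy_j\ge Dtz_1-z_1^D=D\int_0^{z_0}(t-z^{D-1})_+\,dz.\qedhere
$$
\end{proof}

\section{Single copies of Hamming planes}\label{sec-single}

We refer to elements of $V$ as {\it sites\/} and to elements of $\bZ_m^d$ as {\it points}. A point $x$ is identified with its {\it plane\/} $\{x\}\times K_n^2$, whose rows and columns are called {\it lines}. We use the following variants of notions from \cite{GS1}. A plane is
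\begin{itemize}
\item {\it $k$-IS\/} if the dynamics with threshold $k$, restricted to the plane, opens all of it;
\item {\it $k$-viable\/} if one of its lines has at least $k$ initially open sites;
\item {\it $k$-rich\/} if its top and bottom halves each have $\theta$ columns with at least $k$ initially open sites in that half, and the same holds for rows in its left and right halves.
\end{itemize}
{\it Viable\/} and {\it rich\/} mean $\ell$-viable and $\ell$-rich. Let $q$ be the probability that a plane is viable, and put
$$
\mu=\frac{n(np)^\ell}{\ell!},\qquad \nu=\frac{2n(np)^{\ell+1}}{(\ell+1)!},\qquad
\chi=\min(\ell,2),\qquad r=\theta-2\ell+2.
$$
Thus $r=2$ for even $\theta$ and $r=3$ for odd $\theta$. All the densities we consider satisfy
$$
\mu\ge(\log n)^{-C}\quad\text{and}\quad np\le n^{-c},
$$
and we assume these bounds from now on. Note that $\nu=n^{-1/\ell+o(1)}$ whenever $\mu=\cO(\log n)$.

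\begin{lemma}\label{viable}
We have $1-q=\exp(-(1+o(1))\chi\mu)$, so $q\sim\chi\mu$ if $\mu\to0$. A plane fails to be $(\ell+1)$-viable with probability $\exp(-(1+o(1))\nu)$.
\end{lemma}

\begin{proof}
For $\ell=1$ we have $1-q=(1-p)^{n^2}$. For $k\ge2$, let $X$ count the open $k$-sets that lie in a line. Then $\mathbb EX\sim2n(np)^k/k!$ and $\Delta=\cO(np\,\mathbb EX)$. The inequalities of Harris and Janson give $\prob{X=0}=\exp(-(1+o(1))\mathbb EX)$.
\end{proof}

\begin{lemma}\label{rich-IS}
A $k$-rich plane is $2k$-IS if $2k\le\theta$. If it is also $(k+1)$-viable and $2k+1\le\theta$, then it is $(2k+1)$-IS.
\end{lemma}

\begin{proof}
Use a threshold $t\le\theta$. If a row has $a$ open sites and a column has at least $t-a$, their common site is or becomes open. So the row becomes fully open if there are $\theta$ such columns. Once $\theta$ rows are fully open, the whole plane opens. This proves the first claim. For the second, assume by symmetry that a row has $k+1$ open sites. It becomes fully open, and the half not containing it then supplies $\theta$ columns with $k+1$ open sites each. These in turn open the $\theta$ rows that have $k$ open sites.
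\end{proof}

\begin{lemma}\label{rich-prob}
A.a.s.~the event $G$ that all planes are $(\ell-1)$-rich occurs. A given plane is rich with probability at least $c\min(\mu,1)^{4\theta}$, and fails to be rich with probability at most $Ce^{-c\mu}$.
\end{lemma}

\begin{proof}
Every plane is $0$-rich. For $k\ge1$, each of the four counts in the definition of $k$-rich is binomial, with mean of order $n(np)^k$. For $k=\ell-1$ the mean is at least $n^c$, so a union bound over the $m^d$ planes gives the first claim. For $k=\ell$ the mean is of order $\mu$. Binomial estimates and Harris's inequality give the other two claims.
\end{proof}

For the lower bounds we need three more properties, all of which refer to initially open sites. A plane is
\begin{itemize}
\item {\it strong\/} if one of its sites has at least $2\ell$ open neighbors within the plane;
\item {\it assisted\/} if one of its sites has at least $2\ell-1$ open neighbors, not all within the plane;
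\item {\it defective\/} if it is assisted or one of its sites has at least $2\ell+1$ open neighbors.
\end{itemize}
Strong planes are viable. The last two properties depend on the planes within distance $1$.

\begin{lemma}\label{defect}
Let $\ell\ge2$ and $\mu=\cO(\log n)$. A plane is strong with probability $\cO(\mu^2)$, and defective with probability at most $n^{-1/\ell+o(1)}$.
\end{lemma}

\begin{proof}
The expected numbers of sites described in the three definitions are, in order, $\cO(n^2(np)^{2\ell})=\cO(\mu^2)$, $\cO(n^2p(np)^{2\ell-2})=\cO(\mu(np)^{\ell-1})$ and $\cO(n^2(np)^{2\ell+1})=\cO(\mu^2np)$. Finally, $np=n^{-1/\ell+o(1)}$.
\end{proof}

\section{Spanning: sufficient condition}\label{sec-suff}

For odd $\theta$, call a plane a {\it nucleus\/} if it is rich and $(\ell+1)$-viable. We {\it fill\/} the points of $\bZ_m^d$ recursively, filling $x$ as soon as one of the following holds:
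\begin{enumerate}
\item[(F1)] $\theta$ is odd and $x$ is a nucleus;
\item[(F2)] $x$ is rich and has $r-2$ filled neighbors;
\item[(F3)] $x$ is viable and has $r-1$ filled neighbors;
\item[(F4)] $x$ has $r$ filled neighbors;
\item[(F5)] $\ell=1$, and $x$ has $r-1$ filled neighbors and a further neighbor that is viable.
\end{enumerate}

\begin{lemma}\label{fill}
On $G$, the plane of every filled point becomes fully open.
\end{lemma}

\begin{proof}
A $(\theta-j)$-IS plane with $j$ fully open neighboring planes becomes fully open. With Lemma~\ref{rich-IS}, this justifies (F1)--(F4). In (F5) we have $r=\theta$, and the further neighbor contains an open site. The adjacent site of the plane $x$ then opens, and a plane with an open site is spanned at threshold $1$.
\end{proof}

Rule (F5) is the reason that thresholds $2$ and $3$ have different constants. In the rest of this section and in the next we assume $d\ge r$, and write
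\begin{equation}\label{notation}
D=d-r+2,\qquad L=q^{-1/(D-1)},\qquad \lambda=\int_0^\infty g_\kappa(z^{D-1})\,dz,\qquad
\mu_c=\frac1\chi\Bigl(\frac{\lambda}{\log_{(r-1)}m}\Bigr)^{D-1}.
\end{equation}
Here $\kappa=0$ if $\theta\ge4$, and $\kappa=\theta-1$ otherwise. So $\lambda=\Lambda_{D-1}$ for $\theta\ge4$ and $\lambda=\lambda(d,\theta)$ for $\theta\le3$. We take $\mu\sim a\mu_c$ for a constant $a>0$. By Lemma~\ref{viable},
\begin{equation}\label{L-size}
\lambda L\sim a^{-1/(D-1)}\log_{(r-1)}m .
\end{equation}

A {\it face\/} is a $D$-dimensional box $F\subset\bZ_m^d$, equipped when $r=3$ with a unit normal vector $e$. We call $F$ {\it fillable\/} if the rules, applied only at points of $F$, fill all of $F$. Here we start with nothing filled if $r=2$, and with $F-e$ filled if $r=3$. This is an increasing event that depends only on the planes within distance $1$ of $F$. A {\it $t$-face\/} is a face with all sides in $\{t,t+1\}$.

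Suppose that a box inside $F$ is filled, and consider an adjacent layer in $F$ with the same cross-section. Every point of the layer has $r-1$ filled neighbors. Therefore, by (F4), the layer fills as soon as one of its points does. By (F3), this happens if the layer contains a viable point.

\begin{lemma}\label{small-face}
Uniformly in $1\le t\le m/2$, a $t$-face is fillable with probability at least $\rho=\exp(-(D\lambda+o(1))L)$.
\end{lemma}

\begin{proof}
Consider first the cube $[1,t]^D$. The points of $[1,\min(t,2)]^D$ are all rich, and so are filled by (F2), with probability at least $cq^C$. For $1\le j\le D$ and $i\ge3$, let
$$S_{j,i}=\{x:\ x_j=i,\ 1\le x_{j'}\le i-2\text{ for all }j'\ne j\}.$$
Let $U_{j,i}$ be the event that $S_{j,i}$ contains a viable point. If $\theta=3$, let $U'_{j,i}$ be the same event for $S_{j,i}+e$. Form the events $A_{j,i}$ from these as in Lemma~\ref{gaps}, with $k=\kappa$.

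We pass from $[1,i-1]^D$ to $[1,i]^D$ by adding layers in the directions $j=1,\dots,D$ in turn. On $A_{j,i}$, either (F3) or (F5) fills a point of the $j$th layer, and so the layer fills. Since $\prob{U_{j,i}}\ge1-\exp(-((i-2)/L)^{D-1})$, Lemma~\ref{gaps} gives, for each $j$,
$$
\prob{\bigcap_{3\le i\le t}A_{j,i}}\ge\exp\Bigl(-\sum_{i\ge1}g_\kappa\bigl((i/L)^{D-1}\bigr)\Bigr)\ge e^{-\lambda L}.
$$
A general $t$-face needs at most $D$ more layers, each of which contains a viable point with probability at least $q$. By Harris's inequality, the face is fillable with probability at least $cq^{C+D}e^{-D\lambda L}$. It remains to note that $\log(1/q)=o(L)$.
\end{proof}

\begin{lemma}\label{large-face}
For each $\eta>0$ there is $c\in(0,1)$ such that, for large $n$, every $t$-face with $t\ge e^{(\lambda+\eta)L}$ is fillable with probability at least $1-\exp(-t^c)$.
\end{lemma}

\begin{proof}
Let $T=\lceil t^\delta\rceil$. The face contains $\lfloor t/(T+2)\rfloor^D$ cubes of side $T$ at mutual distances at least $3$. These are fillable independently, each with probability at least $\rho\ge t^{-D\lambda/(\lambda+\eta)-o(1)}$. If $\delta$ is small, the probability that none is fillable is at most $\exp(-t^{c'})$ for some $c'>0$.

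A filled cube of side $T$ grows to the whole face if every axis-parallel segment of $T$ points in the face contains a viable point. This condition fails with probability at most $D(t+1)^De^{-qT}$. As $q=L^{-(D-1)}\ge(\lambda/\log t)^{D-1}$, the lemma follows.
\end{proof}

\begin{lemma}\label{supercritical}
Let $d\ge r$ and $\mu\sim a\mu_c$ with $a>1$. If $\theta$ is odd, assume also that $d\gamma>1/\ell$. Then $\probsub p\Span\to1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{rich-prob} and~\ref{fill}, it suffices to show that a.a.s.~all points are filled. By (\ref{L-size}), there is $\eta>0$ with $(\lambda+\eta)L\le(1-\eta)\log_{(r-1)}m$ for large $n$. If $r=2$, apply Lemma~\ref{large-face} to the whole torus, viewed as an $m$-face.

Now let $r=3$. A filled cube of side $t$ grows to one of side $t+1$ if $d$ specified $t$-faces are fillable, one for each direction. Put
$$M=\lceil e^{(\lambda+\eta)L}\rceil\le\lceil(\log m)^{1-\eta}\rceil,\qquad M'=\lceil(\log m)^{2/c}\rceil,$$
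with $c$ from Lemma~\ref{large-face}. There are $\cO(m^{d+1})$ $t$-faces with $t\ge M'$, and each fails to be fillable with probability at most $\exp(-(\log m)^2)$. So a.a.s.~all of them are fillable, and then any filled cube of side $M'$ grows to the whole torus.

Fix a cube of side $M'$. It is filled if its corner is a nucleus and the $d(M'-1)$ faces that build it from this corner are fillable. By Harris's inequality and Lemmas~\ref{viable} and~\ref{rich-prob}, the corner is a nucleus with probability at least $n^{-1/\ell-o(1)}$. Using Harris's inequality again, the whole event has probability at least
$$
n^{-1/\ell-o(1)}\,\rho^{dM}\prod_{t\ge M}\bigl(1-e^{-t^c}\bigr)^d=n^{-1/\ell-o(1)},
$$
because $LM=o(\log n)$. The torus contains $n^{d\gamma-o(1)}$ such cubes at mutual distances at least $3$, and their events are independent. Since $d\gamma>1/\ell$, a.a.s.~one of them occurs.
\end{proof}

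\section{Spanning: necessary condition}\label{sec-nec}

In this section $\ell\ge2$. Give each point $x$ a threshold $\tau(x)$, determined by the first case that applies:
$$
\tau(x)=\begin{cases}0&x\text{ is defective},\\ r-2&x\text{ is strong},\\ r-1&x\text{ is viable},\\ r&\text{otherwise}.\end{cases}
$$
The {\it $\tau$-dynamics\/} starts with no occupied points, and occupies $x$ once at least $\tau(x)$ neighbors of $x$ are occupied. The next comparison is a variant of one in \cite[Section 2]{GS2}.

\begin{lemma}\label{tau}
On $\Span$, the $\tau$-dynamics occupies all of $\bZ_m^d$.
\end{lemma}

\begin{proof}
Let $\tau(x)\ge1$, so that $x$ is not defective. A site of this plane has at most $2\ell$ initially open neighbors. If it has at least $2\ell-1$, they all lie in the plane, which is then viable. If it has $2\ell$, the plane is strong. In every case the site has at most $\theta-\tau(x)$ initially open neighbors. So the plane is not fully open initially, and it cannot change before $\tau(x)$ neighboring planes have changed. By induction on time, the planes of points that are never occupied never change.
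\end{proof}

\subsection{Seeds and helpers}

Let $D\ge2$, and let $W$ be a box in $\bZ^D$ or the torus $\bZ_m^D$. Suppose that some points of $W$ are designated as {\it seeds\/} and some as {\it helpers}. A set $A\subset W$ is {\it closed\/} if it contains all seeds, every point of $W\setminus A$ has at most one neighbor in $A$, and no helper in $W\setminus A$ has a neighbor in $A$. For a box $R$, let $\phi(R)$ be the sum of its side lengths. This is also the number of {\it hyperplanes\/} $\{x:x_j=i\}$ that meet $R$.

\begin{lemma}\label{boxes}
For every $\epsilon>0$ there is a constant $B$ with the following property. Let $h\to0$ and $L=h^{-1/(D-1)}$, with $L=o(m)$ in the case of the torus. Assume that
\begin{enumerate}
\item[(1)] points are helpers independently, with probability at most $h$; and
\item[(2)] points are seeds with probability at most $\sigma=o(h)$, independently on every set of points at mutual distances at least $3$.
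\end{enumerate}
Then, for small $h$, with probability at least $1-|W|\exp(-(D\Lambda_{D-1}-\epsilon)L)$ there is a family of boxes at mutual distances at least $3$, all with $\phi<BL$, whose union is closed.
\end{lemma}

No assumption is made on the joint law of seeds and helpers.

\begin{proof}
Choose $B\ge2$ and $\eta>0$ so that $g=g_0(\cdot+\eta)$ satisfies
\begin{equation}\label{choice-B}
D\int_0^{(B-1)/D}g(z^{D-1})\,dz\ge D\Lambda_{D-1}-\epsilon/5 .
\end{equation}
Then choose $\delta>0$ so small that $(D+1)\delta g(0)\le\epsilon/5$ and that, for large $L$, a set of size at most $3BL$ has at most $e^{\epsilon L/5}$ subsets of size at most $(D+1)\delta L$.

\medskip\noindent{\it Step 1: growing the boxes.}
Begin with one single-point box for each seed. Apply the following two operations, in any order, for as long as possible.
\begin{itemize}
\item Replace two boxes at distance at most $2$ with the smallest box containing both. At most one hyperplane meets the new box but neither of the old ones.
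\item If a helper lies in no current box but is adjacent to one, extend that box by the layer containing the helper. Exactly one new hyperplane meets the box, and we {\it charge\/} the helper to it.
\end{itemize}
A charged helper stays inside a box from then on, so no helper is charged twice. If no box with $\phi\ge BL$ ever appears, the procedure ends with the required family. Otherwise, stop when the first such box $R$ appears. Then $BL\le\phi(R)\le3BL$. In particular, on the torus all boxes can be treated as boxes in $\bZ^D$.

The {\it history\/} of $R$ consists of $R$ and all the boxes from which it was built. If it starts from $N$ seeds, it involves $N-1$ mergers. Let $E$ consist of the hyperplanes through these seeds and the extra hyperplanes arising in these mergers. Then $|E|\le(D+1)N$, and induction along the history shows the following.
\begin{equation}\label{charge}
\text{\parbox{0.8\textwidth}{If $S$ is in the history of $R$ and a hyperplane $P\notin E$ meets $S$, then $P\cap S$ contains a helper charged to $P$.}}
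\end{equation}

A fixed box with $\phi\le3BL$ contains on average at most $(3BL)^D\sigma=o(L)$ seeds. Split it into $3^D$ classes according to the residues of the coordinates modulo $3$. Within each class, seeds occur independently. So the box contains more than $\delta L$ seeds with probability at most $(o(1))^{\delta L/3^D}$, which is smaller than $e^{-CL}$ for any fixed $C$. There are at most $|W|(3BL)^D$ such boxes. We may therefore restrict attention to the case $|E|\le(D+1)\delta L$.

\medskip\noindent{\it Step 2: recording a few boxes.}
Let $s=\lceil\sqrt L\rceil$. We select boxes $R_1,R_2,\dots$ from the history. Given $R_1,\dots,R_{k-1}$, call a hyperplane {\it fresh\/} if it meets none of them. If $R$ meets fewer than $s$ fresh hyperplanes, stop. Otherwise, let $R_k$ be the earliest box in the history that meets at least $s$ fresh hyperplanes, and let $\cP_k$ be the set of these hyperplanes.

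The box $R_k$ is formed from one or two boxes that each meet at most $s-1$ fresh hyperplanes, so $|\cP_k|\le2s$. The sets $\cP_k$ are disjoint. If $K$ boxes are selected, then
\begin{equation}\label{record}
s\le|\cP_k|\le2s,\qquad BL-s<\sum_{k=1}^K|\cP_k|\le3BL .
\end{equation}
In particular $K=\cO(\sqrt L)$. The number of possible {\it records\/} $(R,R_1,\dots,R_K,E)$ is thus at most
\begin{equation}\label{count}
|W|\exp\bigl(\cO(\sqrt L\log L)+\epsilon L/5\bigr).
\end{equation}

\medskip\noindent{\it Step 3: the probability of a record.}
Fix a possible record, which determines the sets $\cP_k$. If it arises, then by (\ref{charge}) the events
$$\{P\cap R_k\text{ contains a helper}\},\qquad 1\le k\le K,\quad P\in\cP_k\setminus E,$$
occur disjointly, because different hyperplanes have different helpers charged to them.

Let $Lb_j^k$ be the number of hyperplanes in $\cP_1\cup\dots\cup\cP_k$ that are orthogonal to the $j$th axis, and let $b^0=0$. Every hyperplane that meets $R_k$ lies in this union, so the $j$th side of $R_k$ is at most $Lb_j^k$. Hence, if $P\in\cP_k$ is orthogonal to the $j$th axis,
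$$h\,|P\cap R_k|\le y_j^k:=\prod_{i\ne j}b_i^k\le(3B)^{D-1}.$$
For small $h$, the set $P\cap R_k$ therefore contains a helper with probability at most $1-\exp(-y_j^k-\eta)=\exp(-g(y_j^k))$. By the BK inequality, the record arises with probability at most
$$
\exp\Bigl(-L\sum_{k=1}^K\sum_{j=1}^D(b_j^k-b_j^{k-1})\,g(y_j^k)+|E|\,g(0)\Bigr).
$$
The double sum is a Riemann sum for the integral in Lemma~\ref{variational}, along the polygonal path through $b^0,\dots,b^K$. By (\ref{record}), this path has length at most $3B$ and steps of length at most $2s/L\to0$, and its endpoint has coordinate sum at least $B-1$. The integrand is Lipschitz on $[0,3B]^D$, so the sum differs from the integral by $o(1)$, uniformly over records. By Lemma~\ref{variational}, (\ref{choice-B}) and the choice of $\delta$, the record has probability at most $\exp(-(D\Lambda_{D-1}-2\epsilon/5-o(1))L)$. Multiplying by (\ref{count}) completes the proof.
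\end{proof}

\subsection{Even thresholds}

We return to the notation (\ref{notation}), where now $\lambda=\Lambda_{D-1}$.

\begin{lemma}\label{even-subcr}
Let $\theta=2\ell\ge4$, $d\ge2$ and $\mu\sim a\mu_c$ with $a<1$. Then $\probsub p\Span\to0$.
\end{lemma}

\begin{proof}
Take $W=\bZ_m^d$ and $h=q$. Let the helpers be the viable points, and the seeds the points with $\tau=0$. By Lemma~\ref{defect}, seeds have density $\cO(q^2)+n^{-1/\ell+o(1)}=o(q)$, so Lemma~\ref{boxes} applies. By (\ref{L-size}), $m^d\exp(-(d\lambda-\epsilon)L)\to0$ for small $\epsilon$. Thus a.a.s.~some union of separated boxes with sides $o(m)$ is closed. This union is not the whole torus, and the $\tau$-dynamics never leaves it. Now apply Lemma~\ref{tau}.
\end{proof}

\subsection{Odd thresholds}

Let $\theta=2\ell+1\ge5$ and $d\ge3$, so that $D=d-1$. Assume $\mu\sim a\mu_c$ with $a<1$. By (\ref{L-size}), we can fix $\eta>0$ so that, for large $n$,
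$$
M:=\lceil(\log m)^{1+\eta}\rceil\le e^{(\lambda-\eta)L}.
$$
Put $k=2\lceil L/\sqrt{\log L}\rceil$. Since $qL\le1$, we have $kq\to0$.

Let $W=[1,M]^D$, and call $W\times\{j\}$ the $j$th {\it level}. A {\it slab\/} is the set $W\times[1,2k+1]$, or its image under a symmetry of the torus. Run the $\tau$-dynamics in the slab, with levels $0$ and $2k+2$ occupied from the start and all other points outside the slab kept unoccupied. The slab is a {\it barrier\/} if no point of its middle level $k+1$ is ever occupied. This event depends only on the planes within distance $1$ of the slab.

\begin{lemma}\label{barrier}
A given slab is a barrier with probability $1-o(1)$.
\end{lemma}

\begin{proof}
The slab has $n^{o(1)}$ points, so by Lemma~\ref{defect} a.a.s.~none is defective. Assume this. Then $\tau$ equals $1$ at strong points, $2$ at other viable points, and $3$ elsewhere. The two halves of the slab evolve separately until the middle level is reached, and this requires an occupied point in level $k$ or $k+2$. By symmetry, it suffices to show that a.a.s.~the dynamics in $W\times[1,k]$, with only level $0$ occupied at the start, never reaches level $k$.

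We first confine this dynamics horizontally. Call $y\in W$ a seed if $(y,1)$ is strong. Call it a helper if $(y,1)$ is viable or $(y,j)$ is strong for some $j\in[1,k]$. These designations are independent for different $y$. Seeds have density $\cO(q^2)$, and helpers have density at most $h=q+Ckq^2\sim q$. Apply Lemma~\ref{boxes} with $\epsilon=\eta$. Its failure probability is at most $M^D\exp(-(D\lambda-\eta-o(1))L)\to0$. So a.a.s.~there is a family of boxes at mutual distances at least $3$, all with $\phi<2BL$, whose union $A$ is closed.

We claim that no point $(y,j)$ with $y\notin A$ and $j\ge1$ is ever occupied. Consider the first such point. It has at most one occupied neighbor in its own level, and none if $y$ is a helper. Its only other possible occupied neighbor is $(y,0)$, when $j=1$. If $j=1$, then $\tau(y,1)\ge2$ because $y$ is not a seed, and equality makes $y$ a helper. If $j\ge2$, then $\tau(y,j)\ge1$, and equality again makes $y$ a helper. In each case there are too few occupied neighbors, which proves the claim.

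We next confine the dynamics vertically. For a box $R\subset W$ with $\phi(R)<2BL$ and for $1\le i\le k/2$, call the set $R\times\{2i-1,2i\}$ {\it leaky\/} if it contains two distinct points at distance at most $2$, one strong and the other viable. This has probability $\cO(L^Dq^3)=\cO(q)$, since $L^D\le q^{-2}$. These events are independent for different $i$, and there are $e^{\cO(L)}$ choices of $R$. The probability that some $R$ has all of its $k/2$ sets leaky is thus at most
$$e^{\cO(L)}(Cq)^{k/2}\le\exp\bigl(\cO(L)-cL\sqrt{\log L}\bigr)\to0 .$$
So a.a.s.~each box $R$ of our family has a set $Z=R\times\{2i-1,2i\}$ that is not leaky.

Only strong points of $Z$ are ever occupied. Indeed, consider the first other point of $Z$ to be occupied. By the claim and the separation of the boxes, it has at most one occupied neighbor outside $Z$, the one directly above or below it. Inside $Z$ it has at most one strong neighbor, and none if it is viable. This is fewer than its threshold in total. As no two strong points of $Z$ are adjacent, no occupied path in $Z$ joins its two levels.

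On the other hand, $\tau\ge1$, so every occupied point is joined to level $1$ by an occupied path within $W\times[1,k]$. By the claim, this path lies above a single box $R$ of the family. A path from level $k$ would have to cross the corresponding set $Z$. Hence level $k$ is not reached.
\end{proof}

\begin{lemma}\label{odd-subcr}
Let $\theta=2\ell+1\ge5$, $d\ge3$ and $\mu\sim a\mu_c$ with $a<1$. Then $\probsub p\Span\to0$.
\end{lemma}

\begin{proof}
Suppose the $\tau$-dynamics occupies the torus, and let it occupy one point at a time. Measure a connected component of the occupied set by the longest side of its bounding box. In one step the largest such size grows from $t$ to at most $2t+1$. So, as in \cite{AL,CC}, at some time there is a component $X$ whose size lies in $[M/3,M]$. When a point of $X$ was occupied, all of its occupied neighbors belonged to $X$. Hence the $\tau$-dynamics restricted to $X$ occupies $X$.

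The set $X$ lies in a cube of side $M$, and meets each of the first $\lceil M/3\rceil$ levels of that cube in some coordinate direction. These levels contain $J=\lfloor M/(3(2k+3))\rfloor$ slabs at mutual distances at least $3$, in positions determined by the cube and the direction. By monotonicity, the dynamics in each of these slabs occupies all points of $X$ in the slab. So none of them is a barrier.

For a fixed cube and direction, the $J$ barrier events are independent. By Lemmas~\ref{tau} and~\ref{barrier}, $\probsub p\Span\le dm^d2^{-J}$ for large $n$. This tends to $0$, because $k=\cO(\log\log m)$ gives $J\ge(\log m)^{1+\eta/2}$.
\end{proof}

\section{Scaling in the gradual regime}\label{sec-grad}

Here the argument of \cite[Section 6]{GS1} needs little change.

\begin{lemma}\label{gradual}
Let $\theta=2\ell+1$, and suppose that $m^d\nu\to s\in(0,\infty)$. Then $\limsup\probsub p\Span\le1-e^{-s}$. If $d\gamma<1/\ell$, then $\probsub p\Span\to1-e^{-s}$.
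\end{lemma}

\begin{proof}
Let $H$ be the event that some plane is $(\ell+1)$-viable. By Lemma~\ref{viable}, $\prob H\to1-e^{-s}$. Off $H$, a site with $\theta$ initially open neighbors has one of them in another plane. The expected number of sites with these two properties is
$$\cO(m^dn^2p(np)^{2\ell})=\cO(m^d\nu(np)^\ell)=o(1).$$
Off $H$, and in the absence of such sites, $\omega_\infty=\omega_0\ne V$. This proves the first claim.

If $d\gamma<1/\ell$, then $\mu=n^{(1-\ell d\gamma)/(\ell+1)+o(1)}$ is a positive power of $n$. By Lemma~\ref{rich-prob}, a.a.s.~all planes are rich. On $H$ there is then a nucleus, and (F1) and (F2) fill the torus.
\end{proof}

\section{Exceptional cases and proofs of main theorems}\label{sec-exc}

\subsection{Odd thresholds in two dimensions}

When $d=2$ and $r=3$, a bounded set of planes can resist invasion. The same mechanism appears in \cite[Section 4]{GS2}.

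\begin{lemma}\label{two-dim}
Let $d=2$, $\theta=2\ell+1\ge3$ and $\chi\mu\sim b\log m$ for a constant $b>0$. If $b<1/2$, then $\probsub p\Span\to0$. If $b>1/2$, then
$$\probsub p\Span\ge1-\exp(-(1-o(1))m^2\nu)-o(1).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{viable}, $1-q=m^{-b+o(1)}$.

Let $b<1/2$, and consider a $2\times2$ square of points that are not viable. If $\ell=1$, the four planes are empty, and no site in them can ever open. If $\ell\ge2$, require also that none of the four is defective. Then each has $\tau=3$, so none is ever occupied, and Lemma~\ref{tau} rules out spanning. By Harris's inequality and Lemma~\ref{defect}, such a square occurs at a given place with probability at least $m^{-4b-o(1)}$. There are $\lfloor m/4\rfloor^2$ places with independent events, so a.a.s.~one of them occurs.

Now let $b>1/2$. A point fails to be rich with probability at most $m^{-c}$. Fix an integer $N>2/c$. By a union bound, a.a.s.~every square of side $5N$ contains fewer than $N$ points that are not rich, and fewer than $4$ points that are not viable. Assume this. We show that if a square $Q$ of side $N$ is filled, then so is the concentric square of side $3N$. Iterating then fills the torus.

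Work in the concentric square of side $5N$, and call a lattice row or column of it {\it clean\/} if all of its points are rich. Any $N$ consecutive rows or columns include a clean one. By (F2), a clean row through $Q$ fills, then every clean column, and then every clean row. So a filled rectangular circuit surrounds the square of side $3N$.

Let $S$ be the set of points inside this circuit that are never filled, and suppose that $S\ne\emptyset$. By (F4), every point of $S$ has at least two neighbors in $S$. The leftmost and rightmost points of the top and bottom rows of $S$ are therefore four distinct points. Each has two filled neighbors, so by (F3) none is viable. This is a contradiction.

Finally, the torus contains $\lfloor m/N\rfloor^2$ disjoint squares of side $N$. By Harris's inequality, each consists of rich points and contains an $(\ell+1)$-viable one with probability at least $(1-o(1))N^2\nu$. These events are independent, and such a square is filled by (F1) and (F2). Lemmas~\ref{rich-prob} and~\ref{fill} complete the proof.
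\end{proof}

\subsection{Thresholds $2$ and $3$}

The remaining lower bounds follow from the result for the lattice.

\begin{theorem}[\cite{BBDM}]\label{BBDM-thm}
Let $2\le\theta\le d$ and $a<1$. If the points of $\bZ_m^d$ are initially open independently with probability at most $a(\lambda(d,\theta)/\log_{(\theta-1)}m)^{d-\theta+1}$, then a.a.s.~bootstrap percolation with threshold $\theta$ does not span $\bZ_m^d$.
\end{theorem}

The main theorem of \cite{BBDM} is stated for the cube. Its lower bound is proved by excluding internally filled connected sets of diameter of order $\log m$ (see Theorem 2 and Sections 3 and 9 there). This local statement applies equally to the torus, and the torus form is the one used in \cite{GS1}.

\begin{lemma}\label{small-subcr}
Let $\theta\in\{2,3\}$, $d\ge\theta$ and $\mu\sim a\mu_c$ with $a<1$. Then $\probsub p\Span\to0$.
\end{lemma}

\begin{proof}
An empty plane stays empty until $\theta$ of its neighbors are nonempty. So on $\Span$ the initially nonempty planes span $\bZ_m^d$ at threshold $\theta$. They occur independently with probability $q\sim\mu$, and Theorem~\ref{BBDM-thm} applies.
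\end{proof}

\subsection{Proofs of main theorems}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Recall that $p=(\ell!\,\mu)^{1/\ell}n^{-1-1/\ell}$ and that $\probsub p\Span$ increases with $p$. The right sides of (\ref{main-even}) and (\ref{main-odd}) correspond to $\mu=\mu_c$. These formulas, with sharpness, follow from Lemma~\ref{supercritical} together with Lemmas~\ref{even-subcr}, \ref{odd-subcr} and~\ref{small-subcr}.

The right side of (\ref{main-two}) corresponds to $\chi\mu=\frac12\log m$. When $\mu$ is of this order and $2\gamma>1/\ell$, we have $m^2\nu=n^{2\gamma-1/\ell+o(1)}\to\infty$. So Lemma~\ref{two-dim} gives (\ref{main-two}), with sharpness.

Finally, if $p\sim a\,n^{-1-1/(\ell+1)}m^{-d/(\ell+1)}$, then $m^d\nu\to2a^{\ell+1}/(\ell+1)!$. When $d\gamma<1/\ell$, Lemma~\ref{gradual} gives $\probsub p\Span\to1-\exp(-2a^{\ell+1}/(\ell+1)!)$. This proves (\ref{main-grad}) and shows that the transition is gradual.
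\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixed-thm}]
Here $\log m\sim(\log n)/(2\ell)$, so $\chi\mu\sim b\log m$ with $b=2\ell\chi a^\ell/\ell!$. Thus $b=1/2$ exactly when $a^\ell/\ell!=b_\ell$. Also $m^2\nu\to2a^{\ell+1}/(\ell+1)!$. The theorem follows from Lemma~\ref{two-dim} and the first claim of Lemma~\ref{gradual}.
\end{proof}

\begin{thebibliography}{BBDM}

\bibitem[AL]{AL} M.~Aizenman, J.~L.~Lebowitz, {\it Metastability effects in bootstrap percolation}, J. Phys. A 21 (1988), 3801--3813.

\bibitem[BBDM]{BBDM} J.~Balogh, B.~Bollob\'as, H.~Duminil-Copin, R.~Morris, {\it The sharp threshold for bootstrap percolation in all dimensions}, Trans. Amer. Math. Soc. 364 (2012), 2667--2701. arXiv:1010.3326.

\bibitem[BBM]{BBM} J.~Balogh, B.~Bollob\'as, R.~Morris, {\it Bootstrap percolation in three dimensions}, Ann. Probab. 37 (2009), 1329--1380.

\bibitem[BK]{BK} J.~van den Berg, H.~Kesten, {\it Inequalities with applications to percolation and reliability}, J. Appl. Probab. 22 (1985), 556--569.

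\bibitem[CC]{CC} R.~Cerf, E.~N.~M.~Cirillo, {\it Finite size scaling in three-dimensional bootstrap percolation}, Ann. Probab. 27 (1999), 1837--1850.

\bibitem[CLR]{CLR} J.~Chalupa, P.~L.~Leath, G.~R.~Reich, {\it Bootstrap percolation on a Bethe lattice}, J. Phys. C 12 (1979), L31--L35.

\bibitem[CM]{CM} R.~Cerf, F.~Manzo, {\it The threshold regime of finite volume bootstrap percolation}, Stochastic Process. Appl. 101 (2002), 69--82.

\bibitem[GH]{GH} J.~Gravner, A.~E.~Holroyd, {\it Local bootstrap percolation}, Electron. J. Probab. 14 (2009), 385--399.

\bibitem[GHPS]{GHPS} J.~Gravner, C.~Hoffman, J.~Pfeiffer, D.~Sivakoff, {\it Bootstrap percolation on the Hamming torus}, Ann. Appl. Probab. 25 (2015), 287--323.

\bibitem[GS1]{GS1} J.~Gravner, D.~Sivakoff, {\it Bootstrap percolation on products of cycles and complete graphs}, Electron. J. Probab. 22 (2017), 1--20. arXiv:1505.03204.

\bibitem[GS2]{GS2} J.~Gravner, D.~Sivakoff, {\it Bootstrap percolation on the product of the two-dimensional lattice with a Hamming square}, Ann. Appl. Probab. 30 (2020). arXiv:1807.10323.

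\bibitem[Hol1]{Hol1} A.~E.~Holroyd, {\it Sharp metastability threshold for two-dimensional bootstrap percolation}, Probab. Theory Related Fields 125 (2003), 195--224.

\bibitem[Hol2]{Hol2} A.~E.~Holroyd, {\it The metastability threshold for modified bootstrap percolation in $d$ dimensions}, Electron. J. Probab. 11 (2006), 418--433.

\bibitem[J\L R]{JLR} S.~Janson, T.~\L uczak, A.~Ruci\'nski, {\it Random Graphs}, Wiley, 2000.

\bibitem[Sch]{Sch} R.~H.~Schonmann, {\it On the behavior of some cellular automata related to bootstrap percolation}, Ann. Probab. 20 (1992), 174--193.

\end{thebibliography}

\end{document}
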